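\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\title{Sharp Front Asymptotics for a City-Road Reaction-Diffusion Model on the One-Dimensional Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Faye, Roquejoffre and Zhao proved that compactly supported solutions of their city-road PDE-ODE system spread at a speed $c_*$. Under the same assumptions, we prove that these solutions converge uniformly to a traveling wave, whose position is $m(t)+a$ for a function $m$ independent of the initial datum. We show that $m(t)=c_*t-\frac{3}{2\mu_*}\ln t+m_\infty+o(1)$ if and only if the nonlinearity satisfies an explicit integral condition, and that the delay is unboundedly larger otherwise. For a class of nonlinearities that includes the logistic one, we determine exactly which initial data behave in this way. We also settle their three conjectures on the linear spreading speed.
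\end{abstract}

\section{Introduction}

Many invasions take place on a network: a population multiplies at isolated sites and moves between them along narrow corridors. The first question about such a process is its mean speed. The speed, however, locates the front only up to an error $o(t)$ and says nothing about its shape. We determine the shape, and the position up to $o(1)$, for the city-road model of Faye, Roquejoffre and Zhao \cite{FRZ}.

In this model, $\rho_j(t)$ is the density in city $j\in\Z$, and $v_j(t,x)$, $x\in[0,1]$, is the density on the road from city $j$ to city $j+1$. Given $\alpha,\beta,d>0$, they solve
\begin{equation}\label{model}
\left\{\begin{aligned}
&\partial_tv_j=d\partial_x^2v_j,\qquad \rho_j'=f(\rho_j)+\alpha\big(v_j(t,0)+v_{j-1}(t,1)\big)-2\beta\rho_j,\\
&-d\partial_xv_j(t,0)+\alpha v_j(t,0)=\beta\rho_j,\qquad d\partial_xv_j(t,1)+\alpha v_j(t,1)=\beta\rho_{j+1}.
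\end{aligned}\right.
\end{equation}
We keep the assumption of \cite{FRZ} on the reaction term, which is extended linearly outside $[0,1]$:
\begin{equation}\tag{H}
f\in\mathscr C^1([0,1]),\quad f(0)=f(1)=0,\quad f'(1)<0<f'(0),\quad 0<f(\rho)\le f'(0)\rho\ \text{ on }(0,1).
\end{equation}
The main theorem of \cite{FRZ} concerns nonzero compactly supported data between $(0,0)$ and $(\beta/\alpha,1)$. It states that $(v_j,\rho_j)$ tends to $(\beta/\alpha,1)$ on $|j|\le ct$ if $c<c_*$, and to $(0,0)$ on $|j|\ge ct$ if $c>c_*$, where $c_*$ is the smallest speed of an exponential solution of the linearized system. Our results are as follows; precise statements are given in the sections below.

\paragraph{Convergence to a single wave.} Assume only (H). We construct in Theorem~\ref{thmwave} a traveling wave $(V(j-c_*t,x),\Phi(j-c_*t))$ and a function $m(t)$, both independent of the initial datum. Theorem~\ref{thmconv} states that for each datum as above there is $a\in\R$ such that
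\begin{equation}\label{main}
\lim_{t\to+\infty}\ \sup_{j\ge0,\ x\in[0,1]}\Big(|\rho_j(t)-\Phi(j-m(t)-a)|+|v_j(t,x)-V(j-m(t)-a,x)|\Big)=0 .
\end{equation}
By reflection, the same holds for the front that moves to the left.

\paragraph{Logarithmic delay.} Let $\mu_*$ be the decay rate of the exponential solution of speed $c_*$, and set
\[
\I:=\int_0^1\frac{f'(0)\rho-f(\rho)}{\rho^2}\,\ln\frac1\rho\dd\rho\in(0,+\infty].
\]
Still assuming only (H), we prove in Theorem~\ref{thmlog} that
\begin{equation}\label{dicho}
\lim_{t\to+\infty}\Big(m(t)-c_*t+\frac{3}{2\mu_*}\ln t\Big)=
\begin{cases}m_\infty\in\R&\text{if }\I<+\infty,\\ -\infty&\text{if }\I=+\infty.\end{cases}
\end{equation}
The first case includes every $f$ of class $\mathscr C^{1,\gamma}$. The second one occurs under (H), for instance when $f(\rho)=\rho(1-|\ln\rho|^{-\gamma})$ near $0$ with $0<\gamma\le2$. No concavity of $f$, and no monotonicity of $f(\rho)/\rho$, is needed.

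\paragraph{Optimal class of initial data.} Suppose that $f$ is of class $\mathscr C^{1,\gamma}$, or that $\I<+\infty$ and $f(\rho)/\rho$ is nonincreasing. Theorem~\ref{thmdata} shows that \eqref{main} then holds for a nonzero datum between $(0,0)$ and $(\beta/\alpha,1)$ if and only if
\begin{equation}\label{datacond}
\sum_{j\ge1}j\ee^{\mu_*j}\Big(\rho_j(0)+\int_0^1v_j(0,x)\dd x\Big)<+\infty .
\end{equation}

\paragraph{Linear spreading speed.} It is conjectured in \cite{FRZ} that $\mu_*$ is unique, that $c_*$ tends to the speed $c_*^\infty$ of a limiting lattice system as $d\to+\infty$, and that $c_*$ is proportional to $\sqrt{f'(0)}$. Proposition~\ref{proplin} proves the first two statements. The third one is false, although $c_*/\sqrt{f'(0)}$ has positive limits at $0$ and at $+\infty$.

\medskip
For the Fisher-KPP equation on $\R$, the logarithmic delay and the analogue of \eqref{datacond} are due to Bramson \cite{Bramson}; a PDE proof of the convergence to a single wave is given in \cite{NRR}. The delay was obtained with a bounded error in periodic media \cite{HNRR} and on $\Z$ \cite{BFRZ}. More recently it was obtained, again with a bounded error, along the axes of $\Z^n$ \cite{Hu,HuWang} and for a transport model \cite{FRZhang}. Bouin and Henderson \cite{BH} found the threshold $\gamma=2$, and the size of the delay beyond it, for an explicit family of logarithmic nonlinearities on $\R$. The condition $\I<+\infty$ is the counterpart of the $L\ln^2L$ condition for branching random walks \cite{Aidekon,Chen}. None of these works covers \eqref{model}, for which we know of no improvement of \cite{FRZ}.

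Our proofs use no heat kernel asymptotics, but they borrow several ideas. The comparison of steepness goes back to Kolmogorov, Petrovskii and Piskunov. We use it as Ducrot, Giletti and Matano \cite{DGM,Giletti} do, and justify it by a planar argument in the spirit of \cite{Matano}. The subsolution of Section~\ref{secwave} is of Fife-McLeod type \cite{FM}. The position of the front is read from a Laplace transform identity of the kind introduced by Berestycki, Brunet and Derrida \cite{BBD}, which we invert by a Tauberian argument similar to that of Novikov \cite{Novikov} for stopped martingales.

\section{The Cauchy problem}\label{seccauchy}

We set $u_j:=\frac\alpha\beta v_j$ and gather the unknowns in one continuous function $u(t,y)$, $y\in\R$. It is defined by $u(t,j)=\rho_j(t)$ and $u(t,j+\frac{1+x}3)=u_j(t,x)$, and is affine on the \emph{links} $[j^-,j]$ and $[j,j^+]$, where $j^\pm:=j\pm\frac13$. All functions of $y$ that we compare are affine on the links. System \eqref{model} becomes
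\begin{equation}\label{sys}
\left\{\begin{aligned}
&\partial_tu_j=d\partial_x^2u_j,\qquad\rho_j'=f(\rho_j)+\beta\big(u(t,j^-)+u(t,j^+)-2\rho_j\big),\\
&-d\partial_xu_j(t,0)=\alpha(\rho_j-u_j(t,0)),\qquad d\partial_xu_j(t,1)=\alpha(\rho_{j+1}-u_j(t,1)).
\end{aligned}\right.
\end{equation}
Subsolutions satisfy these four relations with $\le$, and supersolutions with $\ge$. We write
\[
r:=f'(0),\qquad N(\rho):=r\rho-f(\rho),\qquad g(\rho):=N(\rho)/\rho,
\]
so that $0\le g\le r$ and $g(0^+)=0$. The letters $C$ and $c_0$ denote positive constants, and $\asymp$ means that a ratio lies between two such constants.

Unless otherwise stated, a \emph{solution} of \eqref{sys} takes values in $[0,1]$. It is \emph{entire} if it is defined for all $t\in\R$, and \emph{localized} if its initial datum is nonzero and vanishes for large positive $y$. The Cauchy problem is well posed for continuous data, without compatibility conditions: one solves the Robin problem on each road, and applies Picard's iteration to $(\rho_j)$ in $\mathscr C([0,T],\ell^\infty)$. The same holds for any Lipschitz reaction, and on $y\ge0$ with $\rho_0$ prescribed. By parabolic estimates, translates $u(t+t_n,y+j_n)$ with $t_n\to+\infty$ converge locally uniformly, along a subsequence, to an entire solution. Comparison principles on half-lines are proved in the Appendix. We use three results of \cite{FRZ}.
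\begin{itemize}
\item[(R1)] Two solutions that are ordered and distinct at some time are strictly ordered everywhere at later times. This also holds for bounded solutions with a linear reaction term.
\item[(R2)] The only stationary solutions are $0$ and $1$.
\item[(R3)] Every nonzero solution satisfies $\inf_{|y|\le ct}u(t,y)\to1$ for $0<c<c_*$.
\end{itemize}
The last one is stated there for compatible compactly supported data. By (R1), every nonzero solution lies above such a datum at time $1$.

We say that $u$ is \emph{steeper} than $\tilde u$ if at no time are there points $y_2<y_1$ with $u(t,y_2)<\tilde u(t,y_2)$ and $u(t,y_1)>\tilde u(t,y_1)$. This property is stable under pointwise limits.

\begin{proposition}\label{proprigid}
Two entire solutions that are steeper than each other, and agree at one point $(t_0,y_0)$, are equal.
\end{proposition}
\begin{proof}
They are ordered at each time. By (R1) they coincide for $t<t_0$, hence for all $t$.
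\end{proof}

\section{Exponential solutions and linear spreading speed}\label{seclin}

For $\lambda>0$ set $\vartheta:=\sqrt{\lambda/d}$, $\omega:=d\vartheta/\alpha$, and
\begin{equation}\label{disc}
\D(\lambda):=\cosh\vartheta+\omega\sinh\vartheta+\frac{\lambda-r}\beta\Big(\cosh\vartheta+\frac{\omega+\omega^{-1}}2\sinh\vartheta\Big).
\end{equation}
This is the function called $y(\lambda)$ in \cite[Section 4]{FRZ}. It is shown there that $\D-1$ changes sign at a single point $\lambda_0>0$, from negative to positive, and $c_*$ is defined as the minimum of $\lambda/\mu(\lambda)$ over $\lambda>\lambda_0$, where $\cosh\mu(\lambda)=\D(\lambda)$. The speed $c_*^\infty$ is $\min_{\mu>0}\lambda_\infty(\mu)/\mu$, where $\lambda_\infty(\mu)$ is the positive root of $(\lambda+2\alpha)(\lambda+2\beta-r)=2\alpha\beta(1+\cosh\mu)$.

\begin{proposition}\label{proplin}
\begin{itemize}
\item[(i)] The function $\mu(\lambda)$ has an analytic inverse $\lambda(\mu)$ on $(0,+\infty)$, and $\lambda''>0$. The minimum of $\lambda(\mu)/\mu$ is attained at a unique $\mu_*$, and $\lambda'(\mu_*)=c_*$.
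\item[(ii)] One has $c_*\to c_*^\infty$ as $d\to+\infty$.
\item[(iii)] The ratio $c_*/\sqrt r$ tends to $\sqrt d$ as $r\to+\infty$, and to $\frac{2\alpha}{\alpha+\beta}\big(\frac{\beta d}{2d+\alpha}\big)^{1/2}<\sqrt d$ as $r\to0$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Let $\ee^{\lambda t}E(y)$ solve the system linearized at $0$. The pair $(E(j),E(j^+)-E(j))$ is carried from $j$ to $j+1$ by the matrix
\[
\begin{pmatrix}1&0\\ \frac{\lambda-r}\beta&1\end{pmatrix}
\begin{pmatrix}1&1\\0&1\end{pmatrix}
\begin{pmatrix}\cosh\vartheta&\omega^{-1}\sinh\vartheta\\ \omega\sinh\vartheta&\cosh\vartheta\end{pmatrix}
\begin{pmatrix}1&1\\0&1\end{pmatrix}.
\]
This matrix is entire in $\lambda\in\mathbb C$, with determinant $1$ and trace $2\D(\lambda)$. If $\D(\lambda)=0$, there is thus $E\not\equiv0$ with $E(y+1)=\mathrm iE(y)$. Multiply the equations by $\overline E$, integrate over road $0$ with weight $\beta/\alpha$, and add the equation of city $0$. We obtain
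\[
\lambda\Big(|E(0)|^2+\frac\beta\alpha\int_0^1|E_0|^2\Big)=r|E(0)|^2-\frac{\beta d}\alpha\int_0^1|\partial_xE_0|^2-\beta\sum_\pm|E(0^\pm)-E(0)|^2,
\]
so $\lambda$ is real. Hence $\D$ is a nonconstant entire function of order at most $\frac12$, whose zeros $z_n$ lie in $(-\infty,\lambda_0)$. Hadamard's theorem gives $\D(\lambda)=\prod_n\frac{\lambda-z_n}{\lambda_0-z_n}$, so that $(\ln\D)'>0>(\ln\D)''$ on $(\lambda_0,+\infty)$. The map $s\mapsto\operatorname{arcosh}\ee^s$ has derivative $(1-\ee^{-2s})^{-1/2}$, which is positive and decreasing. Therefore $\mu'>0>\mu''$, and $\lambda''>0$. Finally, $\mu\lambda'(\mu)-\lambda(\mu)$ is increasing, so it has only one zero.

(ii) We have $c_*=\min_{\theta>0}\theta\lambda(1/\theta)$, and the function to be minimized is convex. If convex functions on $(0,+\infty)$ converge pointwise to a function that blows up at both ends, their minima converge. As $d\to+\infty$, $\D(\lambda)$ tends to $(1+\frac\lambda{2\alpha})(2+\frac{\lambda-r}\beta)-1$. Thus $\lambda(\mu)\to\lambda_\infty(\mu)$ for each $\mu>0$, which proves (ii).

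(iii) If $\lambda=O(r)$ and $r\to0$, then $\D(\lambda)-1=(1+\frac\alpha{2d})(\frac\lambda\alpha+\frac{\lambda-r}\beta)+O(r^2)$. Hence $r^{-1}\lambda(\sqrt r\mu)$ tends to $\frac{\alpha\beta}{\alpha+\beta}(\frac1\beta+\frac{d\mu^2}{2d+\alpha})$, and the argument of (ii) gives the limit. It is less than $\sqrt d$ because $4\alpha\beta\le(\alpha+\beta)^2$. Next, $\D(r)\ge\cosh\sqrt{r/d}$ gives $c_*\le\sqrt{dr}$. On the other hand $\D<0$ on $(0,r-2\beta]$, and $\mu(\lambda)\le\sqrt{\lambda/d}+C\ln\lambda$ for $\lambda>\lambda_0$ and $r$ large. Thus $c_*\ge(1-o(1))\sqrt{dr}$ as $r\to+\infty$.
\end{proof}

For $\mu>0$, let $\ee^{\lambda(\mu)t}E_\mu(y)$ be the solution of the linearized system with $E_\mu(j)=\ee^{\mu j}$. The function $\ee^{-\mu y}E_\mu(y)$ is positive, periodic, and smooth in $\mu$. We set
\begin{gather*}
\lambda_*:=c_*\mu_*,\qquad d_*:=\tfrac12\lambda''(\mu_*),\qquad\psi(\epsilon):=\lambda(\mu_*-\epsilon)-c_*(\mu_*-\epsilon)\sim d_*\epsilon^2,\\
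\varphi(t,y):=\ee^{-\lambda_*t}E_{\mu_*}(y),\qquad Y(t,y):=\partial_\mu\ln E_\mu(y)|_{\mu=\mu_*}-c_*t.
\end{gather*}
Thus $Y=y-c_*t+O(1)$, and $Y=j-c_*t$ at city $j$. Define
\[
\la u,\Psi\ra:=\sum_ju(j)\Psi(j)+\frac\beta\alpha\sum_j\int_0^1u_j\Psi_j\dd x.
\]
For a solution $u$ and a test function $\Psi$, integration by parts gives, provided the sums converge,
\begin{equation}\label{green}
\begin{aligned}
\frac{\rm d}{{\rm d}t}\la u,\Psi\ra={}&-\sum_jN(\rho_j)\Psi(j)+\sum_j\rho_j\Big[(\partial_t+r-2\beta)\Psi(j)+\beta\Psi(j^-)+\beta\Psi(j^+)\Big]\\
&+\frac\beta\alpha\sum_j\int_0^1u_j\big[\partial_t\Psi_j+d\partial_x^2\Psi_j\big]\dd x+\frac\beta\alpha\sum_ju_j(0)\big[d\partial_x\Psi_j(0)+\alpha(\Psi(j)-\Psi_j(0))\big]\\
&+\frac\beta\alpha\sum_ju_j(1)\big[-d\partial_x\Psi_j(1)+\alpha(\Psi(j+1)-\Psi_j(1))\big].
\end{aligned}
\end{equation}
All the square brackets vanish for $\Psi=\ee^{-\lambda(\mu)t}E_\mu$. Hence they vanish for $\varphi$ and for $\varphi Y$.

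\section{The critical wave}\label{secwave}

Our reference is the \emph{step solution} $S$. It equals $1$ for $y\le0$, solves \eqref{sys} for $y>0$, and vanishes at $t=0$ for $y\ge\frac13$. It is a supersolution on the whole line. By comparison, $S$ is nondecreasing in $t$, every localized solution lies below a translate of $S$, and
\begin{equation}\label{expbound}
S(t,y)\le C_\mu\ee^{\lambda(\mu)t-\mu y}\qquad\text{for all }\mu>0.
\end{equation}
Proposition~\ref{propcross}, applied to $S-u$ and $u-S$ on $y\ge0$, shows that \emph{$S$ is steeper than every solution $u$}.

\begin{theorem}\label{thmwave}
Assume {\rm(H)}. There is a unique entire solution $U$ with $U(0,0)=\frac12$ that is steeper than every entire solution. It increases in $t$ from $0$ to $1$ and satisfies $U(t+1/c_*,y+1)=U(t,y)$. Set $U_a(y):=U(a/c_*,y)$. There is an increasing $\mathscr C^1$ function $m$ with $m'(t)\to c_*$ and
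\[
\lim_{t\to+\infty}\ \sup_{y\in\R}|S(t,y)-U_{m(t)}(y)|=0 .
\]
\end{theorem}

The profiles in \eqref{main} are $\Phi(z):=U_{-z}(0)$ and $V(z,x):=\frac\beta\alpha U_{-z}(\frac{1+x}3)$. In particular $U_a(j)=\Phi(j-a)$. We write $\sigma(t):=m(t)-c_*t$.

\subsection{Construction}

Let $u$ be either $S$ or a localized solution. For large $j$, let $T_j$ be the first time at which $u(t,j)=\frac12$. By \eqref{expbound} and (R3), $T_j/j\to1/c_*$.

\paragraph{Step 1: the limit.} For $u=S$, any limit $U$ of $u(t+T_j,y+j)$ is an entire solution, nondecreasing in $t$ and steeper than every entire solution. It is unique by Proposition~\ref{proprigid}, so that
\begin{equation}\label{loc}
u(t+T_j,y+j)\underset{j\to+\infty}{\longrightarrow}U(t,y)\quad\text{locally uniformly}.
\end{equation}
By (R2), $U(-\infty,\cdot)=0$ and $U(+\infty,\cdot)=1$, and $U$ is increasing in $t$ by (R1). Define $\tau$ by $U(\tau,1)=\frac12$. Proposition~\ref{proprigid} gives $U(t+\tau,y+1)=U(t,y)$.

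The next two steps apply to $S$ and to every localized solution that satisfies \eqref{loc}.

\paragraph{Step 2: the speed.} Since $U(t,1)>\frac12$ for $t>\tau$, we have $T_{j+1}\le T_j+\tau+o(1)$. Since $U(t,-1)>\frac12$ for $t>-\tau$, we have $T_j\le T_{j+1}-\tau+o(1)$. Thus $T_{j+1}-T_j\to\tau$, and $\tau=1/c_*$. We choose an increasing $\mathscr C^1$ function $m_u$ with $m_u(T_j)=j$ for large $j$ and $m_u'\to c_*$, and we set $m:=m_S$.

\paragraph{Step 3: uniform convergence.} We claim that
\begin{equation}\label{shape}
\sup_{y\ge0}|u(t,y)-U_{m_u(t)}(y)|\to0 .
\end{equation}
By \eqref{loc}, this holds at bounded distance from $m_u(t)$. Fix $\epsilon>0$, and apply (R3) to the datum equal to $\epsilon$ at one city and to $0$ at all other cities and on the roads. We find $C_\epsilon$ such that $u(t,j)\ge\epsilon$ implies $u\ge1-\epsilon$ on $[t+C_\epsilon,+\infty)\times[j,j+1]$. Consequently, for $R$ and $t$ large, $u\ge1-\epsilon$ on $[0,m_u(t)-R]$, and $u(t,j)<\epsilon$ for $j\ge m_u(t)+R$. The roads far ahead of $m_u(t)$ are handled by compactness, since by (R1) an entire solution that vanishes at a city is zero. This proves \eqref{shape} and Theorem~\ref{thmwave}.\hfill$\square$

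\subsection{Growth in the leading edge}

The following estimate will replace any monotonicity assumption on $g$.

\begin{proposition}\label{propgrowth}
Let $F$ be Lipschitz, with $F(0)=0\ge F(1)$ and $F(\rho)\ge r\rho/2$ on $[0,\eta_1]$, and let $S^F$ be the step solution for the reaction $F$. There are $\eta_0,\kappa>0$, depending on $F$ only through $\eta_1$ and its Lipschitz constant, such that $\partial_tS^F(t,j)\ge\kappa S^F(t,j)$ whenever $j\ge1$ and $S^F(t,j)\le\eta_0$. Hence, for any measurable $G\ge0$ supported in $[0,\eta_0]$,
\begin{equation}\label{occup}
\int_0^\infty G(S^F(t,j))\dd t\le\frac1\kappa\int_0^{\eta_0}G(\rho)\frac{\dd\rho}\rho .
\end{equation}
\end{proposition}

\begin{proof}
Let $p$ solve the system with reaction $r\rho/2$, starting from $1$ at city $0$ and from $0$ at the other cities and on the roads. Comparing $p/4$ with the solution for the reaction $\frac r2\rho(1-\rho)$ and using (R3), we find $T$ with $p(T,0)\ge2$. Also $p\le\ee^{rT/2}$ up to time $T$. Let $\eta_0:=\eta_1\ee^{-rT/2}$, and write $\rho_j:=S^F(\cdot,j)$, extended by $0$ for $t<0$. If $\rho_j(t)\le\eta_0$, then $\rho_j(t-T)p(s,y-j)$ is a subsolution for $0\le s\le T$. It follows that $\rho_j(t)\ge2\rho_j(t-T)$.

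For $h>0$, the difference $w=S^F(\cdot+h)-S^F$ is nonnegative, so $\partial_tw\ge-Cw$ at city $j$. Letting $h\to0$, we see that $\ee^{Ct}\rho_j'(t)$ is nondecreasing. Thus
$\frac12\rho_j(t)\le\rho_j(t)-\rho_j(t-T)\le T\ee^{CT}\rho_j'(t)$.
\end{proof}

We deduce that $\Phi'<0$ on $\R$ and that
\begin{equation}\label{harnack}
U_a(y)\le C\Phi(y-a),\qquad|\Phi'|\le C\Phi\ \text{ on }\R,\qquad-\Phi'\ge c_0\Phi\ \text{ on }[0,+\infty).
\end{equation}
Indeed, $\ee^{Ct}\partial_tU(t,0)$ is nondecreasing as above. It cannot vanish, because $U>0$ and $U(-\infty,0)=0$. The last inequality then follows from Proposition~\ref{propgrowth} and \eqref{loc}. Comparison with the system without reaction gives $U(t+\tau/2,j+1)\ge c_0U(t,j)$, that is, $\Phi(z+\frac12)\ge c_0\Phi(z)$. Since $\partial_tU\ge0$, $U$ is convex on each road, and the Robin conditions give $U(t,y)\le U(t,j)$ on $[j,j+1]$. This yields the first inequality, and the equation of the cities yields the second.

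\subsection{The step solution cannot overtake}

Choose $\eta\in(0,\frac12)$ and $\gamma>0$ with $f'\le-\gamma$ on $[1-\eta,1]$, and $R_1\ge1$ with $\Phi(1-R_1)\ge1-\eta/2$. Set $q:=1+\gamma/\beta$. Let $\chi$ be smooth and nonincreasing, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,+\infty)$.

Let $(P,p)$ be either $(S,m)$ or a wave $(U_{a+c_*t},a+c_*t)$. For $\delta>0$ and $t\ge t_0$, let $\zeta$ take the value $\zeta_j$ at city $j$ and on road $j$, and set
\[
\zeta_j(t):=\delta q^{p(t_0)-j}\chi(j-p(t)),\quad\xi(t):=C_1\delta\int_{t_0}^tq^{p(t_0)-p(s)}\dd s,\quad\underline P(t):=P(t-\xi(t))-\zeta(t).
\]

\begin{proposition}\label{propsub}
There is $C_1$ such that the following holds for $\delta$ small and, if $P=S$, for $t_0$ large. One has $\xi\le C\delta$, and $\underline P$ satisfies the subsolution inequalities for $t>t_0$ and $y>0$, except possibly at those cities $j\le p(t)-R_1$ where $\underline P<1-\eta$. The constants do not depend on $t_0$ or $a$.
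\end{proposition}

\begin{proof}
The bound on $\xi$ follows from $p'\ge c_*/2$. The inequalities on the roads hold because $\partial_tP\ge0$ and $\zeta_j'\ge0$. The Robin inequalities hold because $\zeta_j\ge\zeta_{j+1}$. At city $j$ it suffices to have
\[
\beta(\zeta_{j-1}-\zeta_j)+f(P)-f(P-\zeta_j)\le\xi'\,\partial_tP,
\]
where $P$ is evaluated at $(t-\xi,j)$. If $j\ge p(t)+2$, the left side vanishes. If $j\le p(t)-R_1$ and $\underline P\ge1-\eta$, it is at most $\gamma\zeta_j-\gamma\zeta_j=0$. If $p(t)-R_1<j<p(t)+2$, it is at most $C\delta q^{p(t_0)-p(t)}$. In this last range $\partial_tP\ge c_0$ as long as $\xi\le1$, because $\Phi'<0$ and because \eqref{loc} extends, by the equation, to time derivatives at the cities. We take $C_1=C/c_0$ and then $\delta$ small.
\end{proof}

\begin{proposition}\label{propover}
For each $\epsilon\in(0,1)$ there are $\delta>0$ and $t_\epsilon$ with the following property. Let $t_0\ge t_\epsilon$, let $u$ be a solution defined for $t\ge0$, and let $a(t)$ be continuous with $\sup_{y\ge0}|u(t)-U_{a(t)}|\le\delta/2$ for $t\ge t_0$. If $a(t_0)\ge m(t_0)+\epsilon$, then $a(t)>m(t)-\epsilon$ for all $t\ge t_0$.
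\end{proposition}

\begin{proof}
We take $\delta$ small, and then $t_\epsilon$ so large that $|S-U_m|\le\delta/2$ and $\delta q^m\ge1$ for $t\ge t_\epsilon$. Let $\underline P$ be built on $S$, and let $j_0=\lfloor m(t_0)\rfloor$. Since $\Phi'<0$, we have $S(t_0,j_0)<u(t_0,j_0)$ if $\delta$ is small. By steepness, $S(t_0)\le u(t_0)$ on $[j_0,+\infty)$. On $[0,j_0]$ we have $S(t_0)\le u(t_0)+\delta$ and $\zeta\ge\delta$. Thus $\underline P(t_0)\le u(t_0)$ on $y\ge0$. Moreover $\underline P(t,0)\le0$.

Suppose that there is a first time $t_1>t_0$ with $a(t_1)=m(t_1)-\epsilon$. Up to time $t_1$ we have $u\ge1-\eta$ at the cities $0\le j\le m(t)-R_1$. So $\underline P$ is a subsolution wherever $\underline P>u$, and Proposition~\ref{proppath} gives $\underline P(t_1)\le u(t_1)$. At $j=\lfloor m(t_1)\rfloor$ this implies $\Phi(z)-C\delta\le\Phi(z+\epsilon)$, with $z=j-m(t_1)\in(-1,0]$. This is false for small $\delta$.
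\end{proof}

Applying the proposition to the wave with $a(t)=m(t_0)+\epsilon+c_*(t-t_0)$, we find that $\sigma$ is almost nonincreasing:
\begin{equation}\label{almost}
\lim_{t\to+\infty}\ \sup_{s\ge t}\big(\sigma(s)-\sigma(t)\big)=0 .
\end{equation}

\section{Logarithmic delay}\label{seclog}

\begin{theorem}\label{thmlog}
Assume {\rm(H)}. The function $m$ of Theorem~\ref{thmwave} satisfies \eqref{dicho}.
\end{theorem}

The idea is that the weighted mass $\la S,\varphi\ra$ decays like $t^{-1/2}$, while the nonlinearity removes it at a rate proportional to $\ee^{\mu_*\sigma(t)}$.

\subsection{The weighted mass}

Let $u$ be $S$ or a localized solution. In the first case set $b(s):=\beta(1-S(s,\frac13))$, which is the source that keeps city $0$ at the value $1$. In the second case set $b:=0$. Let $B(\mu):=\la u(0),E_\mu\ra+\int_0^\infty\ee^{-\lambda(\mu)s}b(s)\dd s$. By \eqref{green} and \eqref{expbound},
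\begin{equation}\label{ident}
\ee^{-\lambda(\mu)t}\la u(t),E_\mu\ra=B(\mu)-\sum_j\int_0^t\ee^{\mu j-\lambda(\mu)s}N(u(s,j))\dd s-\int_t^\infty\ee^{-\lambda(\mu)s}b(s)\dd s .
\end{equation}
In sums over cities we write $z:=j-c_*s$ and $w_j(s):=\ee^{\mu_*z}u(s,j)$. Define a positive measure $\nu$ by
\[
\int G\dd\nu:=\sum_j\int_0^\infty G(s,z)\,w_j(s)\,g(u(s,j))\dd s,
\]
and set $M(t):=B(\mu_*)-\nu(s\le t)$ and $Z(t):=B'(\mu_*)-\int_{s\le t}z\dd\nu$. Identity \eqref{ident} and its derivative at $\mu_*$ give $M\ge0$ and
\begin{equation}\label{MZ}
\la u(t),\varphi\ra=M(t)+O(\ee^{-\lambda_*t}),\qquad\la u(t),\varphi Y\ra=Z(t)+O(t\ee^{-\lambda_*t}).
\end{equation}
For $\mu=\mu_*-\epsilon\in(0,\mu_*)$, the bounds $u\le1$ and $\la u,\varphi\ra\le C$ give $\la u(t),E_\mu\ra\le C\ee^{\mu c_*t}$. The left side of \eqref{ident} then tends to $0$, and therefore
\begin{equation}\label{wald}
\int\ee^{-\epsilon z-\psi(\epsilon)s}\dd\nu=B(\mu_*-\epsilon).
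\end{equation}

\begin{proposition}\label{proptauber}
One has $\int|z|\dd\nu<+\infty$ and $M(t)=\nu(s>t)$. The number $A:=B'(\mu_*)-\int z\dd\nu$ is nonnegative, and
\[
\lim_{t\to+\infty}\sqrt{\pi d_*t}\,M(t)=A=\lim_{t\to+\infty}\la u(t),\varphi Y^+\ra .
\]
\end{proposition}

\begin{proof}
Write $\psi=\psi(\epsilon)$. By Fubini's theorem and \eqref{wald},
\begin{equation}\label{laplace}
\frac\psi\epsilon\int_0^\infty\ee^{-\psi t}M(t)\dd t=\frac{B(\mu_*)-B(\mu_*-\epsilon)}\epsilon+\int\frac{\ee^{-\epsilon z}-1}\epsilon\,\ee^{-\psi s}\dd\nu .
\end{equation}
Let $\ell(s):=\frac4{\mu_*}\ln(2+s)$, and let $\epsilon$ be small. On $\{z<-\ell(s)\}$ the last integrand is at most $C\ee^{-\mu_*z/2}$. This function is $\nu$-integrable there, because $w_j\le\ee^{\mu_*z}$. On $\{-\ell(s)\le z\le0\}$ the integrand is at most
\[
\ell(s)\ee^{\epsilon\ell(s)-\psi s}\le C\ell(s)\ee^{-\psi s/2}\le C\ln(1/\epsilon).
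\]
On $\{z>0\}$ it is negative. Since $\nu$ is finite and $M$ is nonincreasing, we obtain $M(1/\psi)\le C\epsilon\ln(1/\epsilon)$, that is, $M(t)\le Ct^{-1/2}\ln t$ for large $t$. Hence $M(t)=\nu(s>t)$ and $\int\ell(s)\dd\nu<+\infty$.

We now let $\epsilon\to0$ in \eqref{laplace}, using dominated convergence on $\{z\le0\}$ and monotone convergence on $\{z>0\}$. The left side is nonnegative, so $\int z^+\dd\nu<+\infty$, and the limit is $A\ge0$. Karamata's theorem \cite[XIII.5]{Feller} states that if $M\ge0$ is monotone and $\sqrt\psi\int_0^\infty\ee^{-\psi t}M\dd t\to L$ as $\psi\to0$, then $\sqrt{\pi t}\,M(t)\to L$. (The case $L=0$ is immediate by monotonicity.) This gives the first limit. The second one follows from \eqref{MZ}, since $\la u,\varphi Y^-\ra\le C\ell(t)\la u,\varphi\ra+O(t^{-2})\to0$.
\end{proof}

From now on in this section, $u=S$.

\subsection{The tail of the wave}

Set $W(z):=\ee^{\mu_*z}\Phi(z)$ and $K:=\int_\R W(z)g(\Phi(z))\dd z\in(0,+\infty]$.

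\begin{proposition}\label{proptail}
$K$ is finite if and only if $\I$ is finite. In that case $W(z)\asymp z$ for $z\ge1$.
\end{proposition}

\begin{proof}
\emph{Step 1: a Laplace transform.} Let $\mu=\mu_*-\epsilon$ with $0<\epsilon\le\mu_*/2$. The function $X(t):=\ee^{-\mu c_*t}\la S(t),E_\mu\ra$ is bounded. For $R$ and $t$ large we have $g(S(t,j))\le\psi/2$ when $j\ge m(t)+R$. So \eqref{ident} gives $X'\ge\frac\psi2X-C_\epsilon\ee^{\mu\sigma}$. Integrating from $t$ to $+\infty$ and using \eqref{almost}, we get $X(t)\le C_\epsilon\ee^{\mu\sigma(t)}$. Fatou's lemma along $t=T_j$ then yields $\la U(0,\cdot),E_\mu\ra<+\infty$.

We may therefore apply \eqref{green} to $U$. The function $\ee^{-\mu c_*t}\la U(t),E_\mu\ra$ has period $\tau$, so
\[
\psi(\epsilon)\int_0^\tau\ee^{-\mu c_*t}\la U(t),E_\mu\ra\dd t=\tau\int_\R\ee^{-\epsilon z}Wg(\Phi)\dd z .
\]
The contributions of $z\le0$ lie between two positive constants. By \eqref{harnack} we obtain, uniformly in $\epsilon$,
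\begin{equation}\label{lapW}
\epsilon^2\int_0^\infty\ee^{-\epsilon z}W\dd z\asymp\widehat K(\epsilon):=1+\int_0^\infty\ee^{-\epsilon z}Wg(\Phi)\dd z<+\infty .
\end{equation}

\emph{Step 2: $W(z')\le CW(z)$ for $z'\le z$.} Let $E:=\ee^{\lambda_*t}E_{\mu_*}(-y)$. The ratio $U/E$ is invariant under $(t,y)\mapsto(t+\tau,y+1)$ and tends to $0$ as $y-c_*t\to-\infty$. It thus attains its maximum $\theta$ on $\{y-c_*t\le z\}$. On this set, $p:=\theta E-U$ is a nonnegative supersolution of the linearized system.

Suppose that $p$ vanishes at a point with $y-c_*t<z-2$. By the strong maximum principle on the road and the Robin conditions, $p$ vanishes at a neighboring city $j$. There $\partial_tp\ge-2\beta p$ as long as $j-c_*t\le z-1$, so $p(\cdot,j)$ also vanishes at the earlier time when $j-c_*t=z-1$. In all cases $p$ has a zero with $z-2\le y-c_*t\le z$, and \eqref{harnack} gives $\theta\le CW(z)$.

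\emph{Step 3: conclusion.} Step 2 and \eqref{lapW} give $\ee^{-\epsilon z}W(z)\le C\widehat K(\epsilon)/\epsilon$ for $z\ge0$. We use this directly if $z\ge1/\epsilon$, and with $1/z$ in place of $\epsilon$ otherwise. Since $\widehat K$ is nonincreasing,
\begin{equation}\label{Wup}
\ee^{-\epsilon z}W(z)\le Cz\widehat K(\epsilon)\qquad\text{for }z\ge2/\mu_* .
\end{equation}
By \eqref{harnack}, the substitution $\rho=\Phi(z)$ shows that $\I$ is finite if and only if $\int_0^\infty zg(\Phi)\dd z$ is finite. If so, \eqref{Wup} gives $\widehat K(\epsilon)\le C_R+C\widehat K(\epsilon)\int_R^\infty zg(\Phi)\dd z$. Taking $R$ large, we see that $\widehat K$ is bounded, so $K<+\infty$.

Conversely, let $K<+\infty$. Then $W(z)\le Cz$ for $z\ge1$, by \eqref{Wup}. For $R\ge\mu_*$, \eqref{lapW} and Step 2 give
\[
c_0\epsilon^{-2}\le C\epsilon^{-1}W(R/\epsilon)+C\epsilon^{-2}(1+R)\ee^{-R}.
\]
Fixing $R$ large, we obtain $W(z)\ge c_0z$. Hence $\int_0^\infty zg(\Phi)\dd z\le CK<+\infty$.
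\end{proof}

\subsection{Upper estimate}

Let $K_R:=\int_{-\infty}^RWg(\Phi)\dd z$ and $\Sigma(t):=\int_t^\infty\ee^{\mu_*\sigma(s)}\dd s$. By Theorem~\ref{thmwave},
\[
\sum_{j\le m(s)+R}w_j(s)g(S(s,j))=\ee^{\mu_*\sigma(s)}\big(k_R(m(s))+o(1)\big),\qquad k_R(a):=\sum_{j\le a+R}(Wg(\Phi))(j-a).
\]
The function $k_R$ is bounded and $1$-periodic, with mean $K_R>0$. We integrate over the intervals $[T_j,T_{j+1}]$ and use $\sigma'\to0$. This shows that $\Sigma$ is finite and that
\begin{equation}\label{near}
\nu\big(s>t,\ z\le\sigma(s)+R\big)=(K_R+o(1))\,\Sigma(t).
\end{equation}
Proposition~\ref{proptauber} now gives $\limsup\sqrt t\,\Sigma(t)\le A/(K_R\sqrt{\pi d_*})$ for every $R$. By \eqref{almost}, $\frac t2\ee^{\mu_*\sigma(t)}\le(1+o(1))\Sigma(t/2)$. Therefore
\begin{equation}\label{upper}
\ee^{\mu_*\sigma(t)}=O(t^{-3/2}),\qquad\text{and}\qquad\ee^{\mu_*\sigma(t)}=o(t^{-3/2})\ \text{ if }K=+\infty.
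\end{equation}
With Proposition~\ref{proptail}, this proves Theorem~\ref{thmlog} when $\I=+\infty$.

\subsection{Convergence of the shift}

Assume now that $\I<+\infty$. For large $s$ we have $S(s)<U_{m(s)+1}$ at the city $\lfloor m(s)\rfloor$. By steepness,
\begin{equation}\label{ahead}
S(s,y)\le U_{m(s)+1}(y)\qquad\text{for }y\ge m(s).
\end{equation}
Let $L_j(s):=\ln(1/S(s,j))$. Proposition~\ref{proptail}, \eqref{upper} and \eqref{ahead} provide $s_0$ and $R_0$ such that
\begin{equation}\label{point}
j-m(s)\le CL_j(s),\qquad w_j(s)\le Cs^{-3/2}L_j(s)\qquad\text{for }s\ge s_0,\ j\ge m(s)+R_0.
\end{equation}
Moreover, \eqref{expbound} with $\mu$ slightly larger than $\mu_*$ gives
\begin{equation}\label{far}
\sum_{j>2c_*s}(1+z)w_j(s)\le C\ee^{-c_0s}.
\end{equation}
For $j\le2c_*s$ and $s>t$ we have $s^{-3/2}\le C\max(t,j)^{-3/2}$, and $\sum_{j\ge1}\max(t,j)^{-3/2}\le Ct^{-1/2}$. We apply \eqref{occup} at each city and obtain, for $R$ and $t$ large,
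\begin{equation}\label{rest}
\nu\big(s>t,\ z>\sigma(s)+R\big)\le\frac C{\sqrt t}\int_0^{\Phi(R-1)}g(\rho)\ln\frac1\rho\,\frac{\dd\rho}\rho+C\ee^{-c_0t}.
\end{equation}
The integral tends to $0$ as $R\to+\infty$. Together with \eqref{near} and Proposition~\ref{proptauber}, this gives $\sqrt t\,\Sigma(t)\to A/(K\sqrt{\pi d_*})$. By \eqref{almost}, for each $\theta\in(0,1)$,
\[
(1-o(1))\big(\Sigma(t)-\Sigma(t+\theta t)\big)\le\theta t\,\ee^{\mu_*\sigma(t)}\le(1+o(1))\big(\Sigma(t-\theta t)-\Sigma(t)\big).
\]
Letting $t\to+\infty$ and then $\theta\to0$, we conclude that
\begin{equation}\label{limit}
\lim_{t\to+\infty}t^{3/2}\ee^{\mu_*\sigma(t)}=\frac A{2K\sqrt{\pi d_*}} .
\end{equation}

\subsection{Lower estimate}

It remains to prove that $A>0$ when $\I<+\infty$.

\paragraph{Step 1: a pointwise bound.} We claim that, after increasing $s_0$,
\begin{equation}\label{point2}
z\,w_j(s)\le Cs^{-1/2}\qquad\text{for }s\ge s_0,\ z\ge0 .
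\end{equation}
Define $a$ by $S(s,j)=\Phi(j-a)$. By \eqref{ahead} and \eqref{upper}, $a\le m(s)+1\le c_*s-4$, so $j-a\ge z+4$. By steepness, $S(s,i)\ge\Phi(i-a)$ for $i\le j$. Thus $w_i/w_j\ge W(i-a)/W(j-a)\ge c_0$ for $\frac{j+a}2\le i\le j$. Summing over these $i$ gives $zw_j\le C\la S,\varphi\ra\le Cs^{-1/2}$.

\paragraph{Step 2: a reference nonlinearity.} Let $N_0(\rho):=r\big((2\rho-1)^+\big)^2$ and $f_0(\rho):=r\rho-N_0(\rho)$. This function satisfies (H), has a finite integral $\I$, and has the same $c_*$ and $\mu_*$ as $f$. In this step all objects refer to $f_0$.

For large $t$, the restriction of $\nu$ to $\{s>t\}$ is carried by $\{z\le\sigma(s)+1\}$. By \eqref{almost} it is carried by $\{z\le\sigma(t)+2\}$. So by \eqref{MZ},
\[
A=Z(t)-\int_{s>t}z\dd\nu\ge Z(t)-(\sigma(t)+2)M(t)=\big\la S(t),\varphi\,(Y-\sigma(t)-2)\big\ra+O(t\ee^{-\lambda_*t}).
\]
Multiply by $\ee^{-\mu_*\sigma(t)}$ and take $t=T_j\to+\infty$. The error tends to $0$, since $\sigma(t)=o(t)$. The negative part of the pairing stays bounded. Its positive part tends to $+\infty$ by Fatou's lemma, because $W(z)\ge c_0z$. Thus $A>0$ for $f_0$.

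\paragraph{Step 3: the general case.} We now mark the objects of Step 2 with an index $0$. For small $\delta>0$, let $S^\delta$ be the step solution for the reaction
\[
f_\delta(\rho):=f_0(\rho)-\rho g(\delta\rho)\le\min\big(f_0(\rho),\,f(\delta\rho)/\delta\big).
\]
By comparison, $S^\delta\le S^0$ and $\delta S^\delta\le S$. Also $S^\delta\to S^0$ pointwise as $\delta\to0$. The functions $f_\delta$ are uniformly Lipschitz and at least $r\rho/2$ on $[0,\frac12]$, so \eqref{occup} holds for $S^\delta$ with uniform constants. As in \eqref{MZ},
\[
\liminf_{t\to+\infty}\la S^\delta(t),\varphi Y\ra\ge B_\delta'(\mu_*)-\sum_j\int_0^\infty z\ee^{\mu_*z}N_0(S^\delta(s,j))\dd s-\mathcal E_\delta,
\]
where
\[
\mathcal E_\delta:=\sum_{j\ge1}\int_0^\infty z^+w_j^\delta(s)\,g(\delta S^\delta(s,j))\dd s .
\]
Since $N_0$ is nondecreasing and $\int|z|\dd\nu^0<+\infty$, the first two terms on the right tend to $A^0>0$ as $\delta\to0$, by dominated convergence.

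We show that $\mathcal E_\delta\to0$. By \eqref{expbound} and \eqref{far} for $S^0$, the region where $s\le s_0$ or $j>2c_*s$ contributes at most $C\max_{[0,\delta]}g$. In the remaining part of $\{z\ge0\}$ we have $S^\delta\le S^0\le\eta_0$, if $s_0$ is large. There, \eqref{point} and \eqref{point2} for $S^0$ give
\[
zw_j^\delta\le C\min\big(L^2j^{-3/2},\,j^{-1/2}\big),\qquad L:=\ln(1/S^\delta(s,j))\ge L^0_j(s).
\]
For fixed $L$ we have $\sum_{j\ge1}\min(L^2j^{-3/2},j^{-1/2})\le CL$. Applying \eqref{occup} at each city and then summing, we bound the contribution of this region by
\[
C\int_0^{\eta_0}g(\delta\rho)\ln\frac1\rho\,\frac{\dd\rho}\rho\le C\int_0^\delta g(\rho)\ln\frac1\rho\,\frac{\dd\rho}\rho\underset{\delta\to0}{\longrightarrow}0 .
\]
Hence, for $\delta$ small, $A=\lim\la S,\varphi Y^+\ra\ge\delta\liminf\la S^\delta,\varphi Y\ra>0$. With \eqref{limit}, this completes the proof of Theorem~\ref{thmlog}.\hfill$\square$

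\section{Convergence to a single wave}\label{secconv}

\begin{theorem}\label{thmconv}
Assume {\rm(H)}. For every localized solution $u$, in particular for every nonzero compactly supported datum, there is $a\in\R$ such that $\sup_{y\ge0}|u(t,y)-U_{m(t)+a}(y)|\to0$. Equivalently, \eqref{main} holds.
\end{theorem}

Since $u\to1$ locally uniformly, we may translate $u$ and assume that its datum vanishes on $[-1,+\infty)$. Then $u\le S$.

\paragraph{Step 1: small times.} We claim that $\rho_0'(t)/\rho_0(t)\to+\infty$ as $t\to0^+$. Each function $\ee^{2\beta t}\rho_j(t)$ is nondecreasing. The two roads adjacent to city $0$ are initially empty, so the maximum principle on them gives $\ee^{2\beta h}u(t+h,\cdot)\ge u(t,\cdot)$ there, for $h>0$. Thus $\ee^{2\beta t}F(t)$ is nondecreasing, where $F(t):=\beta(u(t,-\frac13)+u(t,\frac13))$. From $\rho_0'\le(r-2\beta)\rho_0+F$ and $\rho_0(0)=0$ we get $\rho_0(t)\le t\ee^{rt}F(t)$. The claim follows from $\rho_0'\ge F-2\beta\rho_0$.

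\paragraph{Step 2: the shape.} Let $T_n$ be the hitting times of $u$, and set $a_n:=n-c_*T_n$ and $P^n(t):=U_{a_n+c_*t}$. Then $P^n(t+T_n,y+n)=U(t,y)$. Since $u\le S$ and $\sigma\to-\infty$ by \eqref{upper}, we have $a_n\to-\infty$.

Fix a small $\delta$. Let $\underline P^n$ be given by Proposition~\ref{propsub}, with $t_0$ defined by $a_n+c_*t_0=-1$, and set $\underline P^n:=P^n$ for $t\le t_0$. On $y\ge0$ this function is continuous, $\underline P^n\le P^n$, and $\zeta_j\le\delta q^{-1-j}$. By the choice of $R_1$ there are no exceptional cities, so $\underline P^n$ is a subsolution for $y>0$. Moreover $\underline P^n(t,0)\le1-\delta/q$ for all $t$: either $a_n+c_*t\le0$ and $P^n(t,0)\le\frac12$, or $\zeta_0=\delta/q$.

By Step 1 and \eqref{harnack}, there is $t'>0$, independent of $n$, such that $\rho_0/P^n(\cdot,0)$ is increasing on $[0,t']$. There is also $t''>t'$ such that $\rho_0\ge1-\delta/q$ on $[t'',+\infty)$. For large $n$ we have $\rho_0>P^n(\cdot,0)$ on $[t',t'']$. Hence there is $s_n\in(0,t')$ such that
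\[
\rho_0(t)\le P^n(t,0)\ \text{ for }t\le s_n,\qquad\rho_0(t)\ge\underline P^n(t,0)\ \text{ for }t\ge s_n .
\]
Also $u(0,\cdot)=0$ on $y\ge0$. We may thus apply Proposition~\ref{propcross} to $w_1=u-P^n$ and $w_2=\underline P^n-u$. It shows that there are never $0\le y_2<y_1$ with $u<\underline P^n$ at $y_2$ and $u>P^n$ at $y_1$.

Let $u^\infty$ be a limit of $u(t+T_n,y+n)$. Then there are no $y_2<y_1$ with $u^\infty(t,y_2)<U(t-C\delta,y_2)$ and $u^\infty(t,y_1)>U(t,y_1)$. Letting $\delta\to0$, we find that $u^\infty$ is steeper than $U$. Proposition~\ref{proprigid} gives $u^\infty=U$. So $u$ satisfies \eqref{loc}, and therefore \eqref{shape}.

\paragraph{Step 3: the position.} For $s\ge0$ and $k\in\N$, Proposition~\ref{propover} applies to the solution $u(t+s,y+k)$ with $a(t)=m_u(t+s)-k$, for all $t_0$ beyond a threshold that does not depend on $s$ or $k$.

First take $\epsilon=\frac12$ and $k=0$, fix $t_0$, and choose $s$ with $m_u(t_0+s)\ge m(t_0)+\frac12$. We find that $m_u-m$ is bounded below. It is bounded above because $u\le S$. Suppose that it has no limit. Choose $s$ and $k$ so that $k-c_*s$ is the midpoint of its lower and upper limits. Then $a(t)-m(t)=m_u(t)-m(t)-(k-c_*s)+o(1)$. For some $\epsilon>0$, this quantity takes values above $\epsilon$ and below $-\epsilon$ at arbitrarily large times, which contradicts Proposition~\ref{propover}. Thus $m_u-m$ converges, and Theorem~\ref{thmconv} follows from \eqref{shape}.\hfill$\square$

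\section{Optimal class of initial data}\label{secdata}

Set $\bar g(\rho):=\sup_{(0,\rho]}g$. In this section we assume that
\begin{equation}\label{env}
\int_0^1\bar g(\rho)\ln\frac1\rho\,\frac{\dd\rho}\rho<+\infty .
\end{equation}
This holds if $f\in\mathscr C^{1,\gamma}$, and it reduces to $\I<+\infty$ if $f(\rho)/\rho$ is nonincreasing.

\begin{theorem}\label{thmdata}
Assume {\rm(H)} and \eqref{env}, and let $u$ be a nonzero solution.
\begin{itemize}
\item[(i)] If \eqref{datacond} holds, then \eqref{main} holds for some $a\in\R$.
\item[(ii)] Otherwise, $\inf_{0\le y\le m(t)+R}u(t,y)\to1$ for every $R$.
\end{itemize}
\end{theorem}

We may assume that $C_0:=\la u(0),E_{\mu_*}\ra$ is finite. Indeed, if it is not, select disjoint blocks of cities and roads such that the $n$th block lies beyond $4^n$ and has weighted mass at least $2^{-n}$. Scale the datum down to mass $2^{-n}$ on that block, and set it to zero outside the blocks. The new datum is smaller and still violates \eqref{datacond}.

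Let $u^n$ be the localized solution obtained by emptying the cities and roads of index $j>n$. Then $u^n\uparrow u$. Let $a_n$ be the shift of $u^n$ in Theorem~\ref{thmconv}. We mark the other quantities attached to $u^n$ with an index $n$, and keep $A$ for the constant of $S$.

\paragraph{Step 1: the shifts.} Estimate \eqref{near} holds for $u^n$, with $\sigma+a_n$ in place of $\sigma$. Estimate \eqref{rest} remains true if $g$ is replaced by $\bar g$, both in $\nu$ and in the integral. Since $\rho\bar g(\rho)$ is nondecreasing and $u^n$ lies below a translate of $S$, it also controls the corresponding part of $\nu^n$. Hence $M^n(t)\sim K\ee^{\mu_*a_n}\Sigma(t)$, which means that $A^n=A\ee^{\mu_*a_n}$.

\paragraph{Step 2: a uniform estimate.} Let $C_2$ bound $|Y-y+c_*t|+1$, and let $i\ge C_2+1$ be an integer. Take a convex $F\in\mathscr C^2(\R)$ with $F''\ge1$ on $[i-C_2,i+1+C_2]$ and $0\le F(z)\le Cz^+$, where $C$ does not depend on $i$. We use $\Psi=\varphi F(Y)$ in \eqref{green}.

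The brackets there vanish for $\varphi$ and $\varphi Y$. To evaluate one of them at a given point, we may therefore subtract from $F$ its tangent line at the corresponding value of $Y$. By convexity, all the brackets are nonnegative. At a city with $z\in[i,i+1]$, the bracket is at least
\[
\frac\beta2\sum_\pm\varphi(j^\pm)\big(Y(j^\pm)-Y(j)\big)^2\ge c_0\varphi(j).
\]
Indeed, the two increments of $Y$ are constants, and they are not both zero because $\beta\sum_\pm\varphi(j^\pm)(Y(j^\pm)-Y(j))=c_*\varphi(j)$. Integrating in time and using Proposition~\ref{proptauber}, we get
\[
\sum_j\int_0^\infty w^n_j\,\mathbf 1_{\{i\le z\le i+1\}}\dd s\le C\Big(A^n+\int z^+\dd\nu^n\Big).
\]
Now $u^n(s,j)\le C_0\ee^{-\mu_*z}$. We multiply by $(i+1)\bar g(\min(1,C_0\ee^{-\mu_*i}))$ and sum over $i\ge R$. By \eqref{env},
\begin{equation}\label{unif}
\int_{z\ge R}z\dd\nu^n\le\omega_R\Big(A^n+\int z^+\dd\nu^n\Big),
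\end{equation}
where $\omega_R\to0$ as $R\to+\infty$, independently of $n$. Since $\nu^n$ has mass at most $C_0$, choosing $\omega_R\le\frac12$ gives $\int z^+\dd\nu^n\le A^n+C$.

\paragraph{Step 3: proof of (ii).} If \eqref{datacond} fails, then $B_n'(\mu_*)\to+\infty$. But $B_n'(\mu_*)=A^n+\int z\dd\nu^n\le2A^n+C$. Thus $a_n\to+\infty$, and (ii) follows from $u\ge u^n$.

\paragraph{Step 4: proof of (i).} Identity \eqref{ident} passes to the limit $n\to+\infty$ for $\mu\le\mu_*$, and $B$ has a finite left derivative at $\mu_*$ by \eqref{datacond}. This is all that is needed for the first limit in Proposition~\ref{proptauber}. So $\sqrt{\pi d_*t}\,M^u(t)\to A^u=B'(\mu_*)-\int z\dd\nu^u$, and $M^n\le M^u$ gives $A^n\le A^u$.

By \eqref{unif} and $\nu^n(s>t)\le M^u(t)$, the tails of $z^+\dd\nu^n$ in $z$ and in $s$ are uniformly small. Hence $\int z^+\dd\nu^n\to\int z^+\dd\nu^u$. Fatou's lemma for $z^-$ then gives $\liminf A^n\ge A^u$. Therefore $a_n\to a$, where $A^u=A\ee^{\mu_*a}$. Since $u\ge u^n$, we obtain $u\ge U_{m+a}-o(1)$ on $y\ge0$.

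For the opposite bound, let $a'>a$ and write $a'=k-c_*s$ with $k\in\N$ and $s\ge0$. The function $\widetilde S:=S(t-s,y-k)$ is steeper than $u$, and $\widetilde S-U_{m+a'}\to0$ uniformly. Moreover $\sqrt t\,\la\widetilde S-u,\varphi\ra$ has a positive limit. By \eqref{ahead}, Proposition~\ref{proptail} and Theorem~\ref{thmlog}, the region $y\le c_*t$ contributes only $O(t^{-3/2}\ln^2t)$ to $\la\widetilde S,\varphi\ra$. So for large $t$ we have $\widetilde S>u$ somewhere to the right of $c_*t$. By steepness, $u\le\widetilde S$ on $y\le c_*t$. At the cities $j\ge c_*t$ we have $u\le M^u(t)\to0$, and by compactness and (R1) $u$ also tends to $0$ on the adjacent roads. Letting $a'\downarrow a$ completes the proof.\hfill$\square$

\section{Discussion}

\paragraph{Summary of main results.} Under the assumptions of \cite{FRZ}, all compactly supported invasions develop the same profile, and any two of them end up a constant distance apart. Their common delay behind $c_*t$ is $\frac3{2\mu_*}\ln t$ plus a convergent term exactly when $\I$ is finite.

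\paragraph{Natural extensions.} Several questions are not answered here. When $\I=+\infty$, we do not determine the size of the additional delay; by \cite{BH} it should depend on the precise behavior of $g$ at $0$. Theorem~\ref{thmdata} uses \eqref{env}, which is slightly stronger than $\I<+\infty$ when $g$ is not monotone. Finally, we characterize $U$ as the steepest entire solution, and we do not prove that it is the only wave of speed $c_*$.

\appendix
\section{Comparison principles}

Let $k\in\Z\cup\{-\infty\}$ and $\mathcal Q:=[t_0,t_1]\times\{y\in\R:y\ge k\}$. The parabolic boundary $\partial_p\mathcal Q$ consists of the points with $t=t_0$ or $y=k$. Time derivatives may be understood as left derivatives, and the reaction may be any Lipschitz function $f$.

\begin{proposition}\label{proppath}
Let $\underline u$ and $\overline u$ be continuous on $\mathcal Q$ and affine on the links, with $w:=\underline u-\overline u$ bounded above. Assume that they satisfy the subsolution and supersolution inequalities, respectively, at the points of $\mathcal Q\setminus\partial_p\mathcal Q$ where $w>0$. Then every point of $\{w>0\}$ is joined to $\partial_p\mathcal Q$ by a path in $\{w>0\}$. In particular, $w\le0$ in $\mathcal Q$ if $w\le0$ on $\partial_p\mathcal Q$.
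\end{proposition}

\begin{proof}
Suppose that a component $\Omega$ of $\{w>0\}$ does not meet $\partial_p\mathcal Q$. Let $\Theta$ equal $2^{|j|}\ee^{Ct}$ at city $j$ and $3\cdot2^{|j|}\ee^{Ct}$ on road $j$, with $C>7\beta+\operatorname{Lip}f$. It satisfies strictly all the supersolution inequalities for the reaction $(\operatorname{Lip}f)\rho$. The ratio $w/\Theta$ attains a maximum $\epsilon>0$ over $\Omega$. Near the maximum point, $p:=\epsilon\Theta-w$ is nonnegative, and it vanishes at that point. If the point is interior to a link, then $p$ vanishes on the whole link. We may thus assume that it lies on a road or at a city.

In the interior of a road, $\partial_tp-d\partial_x^2p\le0$ contradicts the strict inequality. At the end $x=0$ of road $j$, we have $\partial_xp\ge0$, and $p(j)\ge0$ because $p$ is affine on the link. This contradicts the strict Robin inequality, and the end $x=1$ is similar. At city $j$ we have $\partial_tp\le0$ and $p(j^\pm)\ge0$, which is again a contradiction. Since components of a relatively open subset of $\mathcal Q$ are path connected, the proof is complete.
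\end{proof}

For finite $k$, we order $\partial_p\mathcal Q$ by going from $(t_1,k)$ down to $(t_0,k)$, and then to the right.

\begin{proposition}\label{propcross}
Let $w_1$ and $w_2$ be two differences as in Proposition~\ref{proppath}, such that $\{w_1>0\}$ and $\{w_2>0\}$ are disjoint. Assume that on $\partial_p\mathcal Q$ every point where $w_1>0$ precedes every point where $w_2>0$. Then there are no $k\le y_2<y_1$ with $w_2(t_1,y_2)>0$ and $w_1(t_1,y_1)>0$.
\end{proposition}

\begin{proof}
Otherwise, join $(t_1,y_i)$ to a point $p_i\in\partial_p\mathcal Q$ by a path in $\{w_i>0\}$, for $i=1,2$. The points $(t_1,y_1)$, $(t_1,y_2)$, $p_1$, $p_2$ lie in this cyclic order on the boundary of the half-strip. By the Jordan curve theorem the two paths meet, which is impossible.
\end{proof}

\end{document}
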